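\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\renewcommand\vec{\bm}
\newcommand{\ls}{\lessapprox}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\al}{\vec{\alpha}}
\newcommand{\be}{\vec{\beta}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Correlations of random diagonal forms]
{A sharp threshold for Poissonian correlations of random diagonal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell\ge 2$ be a natural number, let $d>1$, and consider the values of
\[ \alpha_1x_1^d+\dots+\alpha_kx_k^d \]
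at positive integers, normalised to have mean spacing one. Blomer and Li showed, for
integers $d$, that their $\ell$-correlation is Poissonian for almost all positive
coefficients once $k$ is large in terms of $\ell$ and $d$. We determine how large $k$
has to be. When $d\ge 4(\ell+1)^4$, the conclusion holds if and only if
\[ k>d(1-1/\ell), \]
and in every degree it holds when $k\ge\max\{8\ell-11,\ d(1-1/\ell)+\ell\}$.

The proof rests on an incidence estimate and on convexity, and uses no arithmetic
property of the powers. It therefore also gives cases of the Berry--Tabor conjecture
for separable Schr\"odinger operators, such as $-\Delta+\sum_i\omega_iy_i^4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k,\ell\ge 2$ be natural numbers, let $d>1$ be real, and for $\al\in(0,\infty)^k$
consider the diagonal form
\begin{equation}\label{form}
Q_{\al}(\vec x)=\alpha_1x_1^d+\dots+\alpha_kx_k^d\qquad(\vec x\in\N^k).
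\end{equation}
If $c(\al)$ is the volume of $\{\vec y\in[0,\infty)^k:\sum_i\alpha_iy_i^d\le 1\}$, then
the numbers
\[ \Lambda(\vec x)=c(\al)Q_{\al}(\vec x)^{k/d} \]
have mean spacing one. Given a box $I\subseteq\R^{\ell-1}$, that is, a product of
bounded intervals, let $R_\ell(N;I)$ count the tuples $(\vec x_1,\dots,\vec x_\ell)$ of
distinct elements of $\N^k$ with
\[ \Lambda(\vec x_1)\le N\quad\text{and}\quad
\big(\Lambda(\vec x_j)-\Lambda(\vec x_1)\big)_{2\le j\le\ell}\in I. \]
We say that $Q_{\al}$ has \emph{Poissonian $\ell$-correlation} if
$R_\ell(N;I)/N\to\vol(I)$ as $N\to\infty$, for every box $I$. This paper concerns the
number of variables that a generic form needs in order to have this property.

\begin{theorem}\label{th1}
Let $\ell\ge 2$ and $d\ge 4(\ell+1)^4$. If
\begin{equation}\label{threshold}
k>d(1-1/\ell),
\end{equation}
then $Q_{\al}$ has Poissonian $\ell$-correlation for almost all $\al\in(0,\infty)^k$.
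If \eqref{threshold} fails, then $Q_{\al}$ has Poissonian $\ell$-correlation for no
$\al$.
\end{theorem}

The second assertion is elementary and holds in every degree. For smaller degrees our
sufficient condition is slightly stronger than \eqref{threshold}.

\begin{theorem}\label{th2}
Let $\ell\ge2$ and $d>1$, and suppose that
\[ k\ge\max\{8\ell-11,\ d(1-1/\ell)+\ell\}. \]
Then $Q_{\al}$ has Poissonian $\ell$-correlation for almost all $\al\in(0,\infty)^k$.
\end{theorem}

A natural special case is $k=d$, where the values of the form themselves have constant
mean spacing.

\begin{corollary}\label{cor1}
If $d\ge\max\{\ell^2,8\ell-11\}$, then almost every positive diagonal form of degree
$d$ in $d$ variables has Poissonian $\ell$-correlation.
\end{corollary}

These questions originate in the conjecture of Berry and Tabor \cite{BT} that the
energy levels of a generic integrable system look locally like a Poisson process.
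Sarnak \cite{Sa} proved that almost every positive binary quadratic form has
Poissonian pair correlation, and Eskin, Margulis and Mozes \cite{EMM} replaced
``almost every'' by an explicit Diophantine condition. VanderKam treated the pair
correlation of generic forms of higher degree \cite{Va1}, and the higher correlations
of generic quadratic forms in sufficiently many variables \cite{Va2}. The metric
theorems among these average over all the coefficients of the form. A diagonal form
has only $k$ coefficients, and its higher correlations were studied by Blomer and Li
\cite{BL}, who obtained Poissonian $\ell$-correlation for almost all $\al$ when $d$ is
an integer and $k$ is sufficiently large in terms of $\ell$ and $d$.

Theorem \ref{th1} identifies the exact range of $k$ in their theorem for all large
degrees. We know of no earlier result for diagonal forms with $\ell\ge3$ and $k\le d$,
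or with $\ell\ge3$ and non-integral $d$. We do not find the exact range when
$d<4(\ell+1)^4$. There Theorem \ref{th2} locates the threshold only to within
$O(\ell)$, and the hypothesis $k\ge 8\ell-11$ is presumably an artefact of the proof.
In particular, we claim no improvement for quadratic forms.

We now outline the argument. As in \cite{Sa,Va2,BL}, we compute a variance in $\al$,
and the difficulty lies in those tuples of points $(x_1^d,\dots,x_k^d)$ whose
differences are nearly linearly dependent. We control them in two steps. First, a
weighted incidence estimate between a grid and a random family of parallel hyperplanes
bounds the moments of the number of values of $Q_{\al}$ in a short interval. This step
uses only the spacing of the powers. Secondly, we use convexity to show that a typical
pair of values takes part in no near dependence at all. For this it suffices to
examine a single linear relation, and H\"older's inequality combines the two steps.
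Points with small coordinates need separate treatment, and we handle them by applying
the incidence estimate repeatedly, to one block of variables at a time. The threshold
\eqref{threshold} comes out of this iteration.

In \S2 we state a more general theorem and two applications, and in \S3 we fix notation
and record our tools. The two steps above occupy \S4 and \S5, and the variance is
computed in \S6. We deduce the main results in \S7. The incidence estimate is proved
in an appendix.

\section{Further results}

We say that a strictly increasing sequence $\lambda:\N\to(0,\infty)$ has \emph{degree
$d$} if there is a real number $a$ such that
\[ \lambda(x)^{1/d}=x+a+O(1/x). \]
For the rest of the paper we fix sequences $\lambda_1,\dots,\lambda_k$ of degree $d>1$,
and replace \eqref{form} by
\[ Q_{\al}(\vec x)=\alpha_1\lambda_1(x_1)+\dots+\alpha_k\lambda_k(x_k). \]
The definitions of $c(\al)$, $\Lambda$ and $R_\ell$ are unchanged. It is convenient to
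put
\[ \kappa=\ell k-d(\ell-1). \]

\begin{theorem}\label{general}
Let $\ell\ge 2$ and $k\ge 8\ell-11$. Suppose that either
\begin{equation}\label{H1}
\kappa\ge\ell^2,
\end{equation}
or
\begin{equation}\label{H2}
\kappa>0\quad\text{and}\quad d\ge4(\ell+1)^4 .
\end{equation}
Then $Q_{\al}$ has Poissonian $\ell$-correlation for almost all $\al\in(0,\infty)^k$.
\end{theorem}

\begin{proposition}\label{necessary}
Let $k,\ell\ge2$ and $\kappa\le 0$. Then $Q_{\al}$ has Poissonian $\ell$-correlation
for no $\al\in(0,\infty)^k$.
\end{proposition}

Theorem \ref{general} applies to spectra that are known only asymptotically.

\begin{corollary}\label{oscillator}
Let $m,\ell\ge2$ and $k\ge 8\ell-11$ be integers. For almost all
$\vec\omega\in(0,\infty)^k$, the normalised eigenvalues of
$-\Delta+\sum_{i=1}^k\omega_iy_i^{2m}$ on $L^2(\R^k)$ have Poissonian
$\ell$-correlation.
\end{corollary}

It also shows that the gaps between consecutive values are close to exponentially
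distributed when $k$ is large. Write $\Lambda_1\le\Lambda_2\le\cdots$ for the numbers
$\Lambda(\vec x)$.

\begin{corollary}\label{gaps}
Suppose that $k\ge8\ell-11$ and that \eqref{H1} holds. For almost all $\al$ and all
$s>0$,
\[ \limsup_{N\to\infty}\Big|\frac1N\#\{j\le N:\Lambda_{j+1}-\Lambda_j>s\}-e^{-s}\Big|
\le\frac{2s^{\ell-1}}{(\ell-1)!}. \]
\end{corollary}

\section{Preliminaries}

From here to the end of \S6 we assume the hypotheses of Theorem \ref{general}. Note
that they give $k\ge2\ell$. We fix a cube $\mathcal A=[1/A,A]^k$ with $A\ge2$, a box
$I\subseteq[-C,C]^{\ell-1}$ with $C\ge1$, and a non-negative Lipschitz function $\chi$
with compact support in $(0,\infty)$. Unless we say otherwise, $\E$ is the average over
$\al\in\mathcal A$.

Let $M$ be a large power of two, and set
\[ w=M^{-k},\qquad \tau=M^{-\eta},\qquad R=M^{\eta^2}, \]
where $\eta>0$ is sufficiently small in terms of $k,\ell,d$. Implicit constants may
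depend on all the fixed data, but exponents written as $O(1)$ depend only on
$k,\ell,d$. Thus any power of $R$ that occurs below is negligible against $\tau$, and
any power of $1/\tau$ is negligible against $M$. We write $U\ls V$ for
$U\ll(\log M)^{O(1)}V$.

For $\vec x\in\N^k$ we put
\[ P(\vec x)=(u_1(x_1),\dots,u_k(x_k)),\qquad u_i(x)=\lambda_i(x)/M^d, \]
and we identify $\vec x$ with the point $P(\vec x)$. The consecutive differences of
$\lambda_i^{1/d}$ are positive and tend to $1$, and so
\begin{equation}\label{spacing}
\lambda_i(x)\asymp x^d\quad\text{and}\quad
\lambda_i(y)-\lambda_i(x)\gg(y-x)x^{d-1}\quad(y>x).
\end{equation}
Since $\lambda_i(x)^{1/d}=x+O(1)$, comparison with a volume gives, uniformly for
bounded $t\ge0$,
\begin{equation}\label{weyl}
\#\{\vec x:\al\cdot P(\vec x)\le t\}=M^kF(t)+O(M^{k-1}),\qquad F(t)=c(\al)t^{k/d}.
\end{equation}

For a tuple $\vec p=(P_1,\dots,P_\ell)$ of distinct points, we write
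$D_{\vec p}\al=(\al\cdot(P_j-P_1))_{2\le j\le\ell}$. We call $\vec p$ a \emph{cluster}
for $\al$ if $D_{\vec p}\al\in[-Cw,Cw]^{\ell-1}$. Our main object is
\begin{equation}\label{defT}
T_M(\al)=\sum_{\vec p}\chi(\al\cdot P_1)\,1_I(D_{\vec p}\al/w).
\end{equation}
There is a constant $B\ge1$ such that, for $\al\in\mathcal A$, every point with
$\al\cdot P$ within distance $1$ of the support of $\chi$ has all $x_i\le BM$. We
define the \emph{bulk} to be
\[ \cG=\{P(\vec x): M/R\le x_i\le BM\ \text{for all}\ i\}. \]
It has $\asymp M^k$ points and lies in a bounded set. By \eqref{spacing}, it is a
product of sets with spacing $\gg R^{-d}/M$. Finally, for a finite set $\mathcal S$ of
points, we put
\[ \nu_{\mathcal S}(t)=\#\{P\in\mathcal S:|\al\cdot P-t|\le 3Cw\}. \]

Our first tool is the following weighted incidence estimate.

\begin{lemma}\label{incidence}
Let $2\le m\le n$ be fixed, let $2\le X\le M^{O(1)}$, and let $\cP\subseteq[0,1)^n$ be
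a Cartesian product of $X^{-1}$-separated sets. Let $\be$ be uniformly distributed in a
box with side lengths $S_1,\dots,S_n\ge S>0$. If $\nu$ is an integrable function on
$\R$ taking integer values in $[0,M^{O(1)}]$, then
\[ \E_{\be}\int_\R\Big(\sum_{P\in\cP}\nu(t-\be\cdot P)\Big)^mdt
\ls|\cP|\bigg(\int\nu^m+\Big(\frac{\vartheta X^n}{S}\Big)^{m-1}
\Big(\int\nu\Big)^m\bigg) \]
with $\vartheta=1$. If $n>m$, this also holds with
$\vartheta=\max\{S/S_1,1/X\}^{1/n}$.
\end{lemma}

Lemma \ref{incidence} is a relative of the bound of Elekes and T\'oth \cite{ET} for
rich hyperplanes, and a discrete analogue of the estimates of Oberlin and Stein
\cite{OS} for the Radon transform. Its proof uses the familiar principle that a rich
flat is spanned by points lying close together (compare \cite{SV}).

Our second tool is van der Corput's classical bound for integer points near a curve.

\begin{lemma}\label{vdc}
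Let $f$ be twice continuously differentiable on an interval of length at most $N$,
where $N\ge1$, and suppose that $0<\Delta\le|f''|\le H\Delta$. Then the number of
integers $y$ in this interval for which $f(y)$ is within $\delta$ of an integer is
$O(N\delta+HN\Delta^{1/3}+\Delta^{-1/2})$.
\end{lemma}

This is trivial if $\Delta\ge1$. Otherwise it follows from the Erd\H os--Tur\'an
inequality, truncated at frequency $\Delta^{-1/3}$, and the second derivative test
\cite[Theorem 2.2]{GK}.

We shall also use a simple geometric fact. For vectors $D_1,\dots,D_r\in\R^n$, the
$j$-th \emph{height} $h_j$ is the distance from $D_j$ to the span of
$D_1,\dots,D_{j-1}$. Sections of the unit cube have bounded volume. Hence, if $\be$ is
uniform in a unit cube and the heights are non-zero, then
\begin{equation}\label{density}
(\be\cdot D_1,\dots,\be\cdot D_r)\ \text{has density}\ O\big((h_1\cdots h_r)^{-1}\big).
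\end{equation}

\section{Moment estimates}

We begin with the bulk. For $P\in\cG$, let
\[ K(P)=\#\{Z\in\cG:|\al\cdot(Z-P)|\le2Cw\}, \]
so that $K(P)\ge1$.

\begin{lemma}\label{bulk}
We have $\E\sum_{P\in\cG}K(P)^{2\ell-1}\ll R^{O(1)}M^k$.
\end{lemma}

\begin{proof}
After a bounded dilation, we may apply Lemma \ref{incidence} to $\cG$ with $n=k$,
$m=2\ell$, $X\asymp R^dM$, $S\asymp1$ and $\nu=1_{[-3Cw,3Cw]}$. This gives
$\E\int\nu_\cG^{2\ell}\ll R^{O(1)}$. Since $\nu_\cG(t)\ge K(P)$ whenever
$|t-\al\cdot P|\le Cw$, we also have
$\int\nu_\cG^{2\ell}\ge 2Cw\sum_PK(P)^{2\ell-1}$.
\end{proof}

Away from the bulk we need a power saving. The next result is the only place where
\eqref{H1} and \eqref{H2} are used.

\begin{proposition}\label{boxes}
There is $c>0$ with the following property. If $X_1,\dots,X_k\in[1,BM]$ are powers of
two and $\mathcal B=\{P(\vec x):X_i\le x_i<2X_i\}$, then
\[ \E\int\nu_{\mathcal B}^\ell\ls\big(\min_iX_i/M\big)^c. \]
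\end{proposition}

\begin{proof}
We relabel so that $X_1\ge\dots\ge X_k$, and put $\epsilon_i=X_i/M\ll1$. For
$0\le p\le k$, let $\nu_p(t)$ count the $(x_{p+1},\dots,x_k)$ in the given ranges with
$|\sum_{i>p}\alpha_iu_i(x_i)-t|\le3Cw$. Thus $\nu_0=\nu_{\mathcal B}$ and
$\nu_k=1_{[-3Cw,3Cw]}$. Set
\[ J_p=X_1\cdots X_p\,\E\int\nu_p^\ell . \]
We must bound $J_0$. As $\nu_p\le X_{p+1}\cdots X_k$ and
$\int\nu_p=6CwX_{p+1}\cdots X_k$, we have the trivial estimate
\begin{equation}\label{trivial}
J_p\ll\prod_{i\le p}\epsilon_i\prod_{i>p}(X_i^\ell/M).
\end{equation}
Put
\[ \gamma=\frac{\min\{1,\kappa\}}{4(k+d)}\quad\text{and}\quad Z=M^{(1-\gamma)/\ell}, \]
and let $G$ be the number of $i$ with $X_i>Z$. Since $\epsilon_k\ge1/M$, it follows
from \eqref{trivial} that
\begin{equation}\label{stop}
J_p\ll\epsilon_k^\gamma\qquad(G\le p\le k).
\end{equation}

Now let $p<q\le k$, and let $n\ge\max\{\ell,q-p\}$ be fixed. We have
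\[ \nu_p(t)=\sum_{x_{p+1},\dots,x_q}\nu_q\Big(t-\sum_{p<i\le q}\alpha_iu_i(x_i)\Big). \]
Fix $\alpha_{q+1},\dots,\alpha_k$. We apply Lemma \ref{incidence} with $m=\ell$ to the
points with coordinates $\lambda_i(x_i)/(C_0X_i^d)$ for $p<i\le q$, where $C_0$ is a
large constant, and with $\beta_i=C_0\alpha_i\epsilon_i^d$. If $q-p<n$, we append
coordinates that are identically zero. By \eqref{spacing} we may take
$X\asymp X_{p+1}$, $S_1\asymp\epsilon_{p+1}^d$ and $S\asymp\epsilon_q^d$. We obtain
\begin{equation}\label{step}
J_p\ls J_q+U_{p,q},\qquad
U_{p,q}=X_1\cdots X_q\Big(\frac{\vartheta X_{p+1}^n}{\epsilon_q^d}\Big)^{\ell-1}
(wX_{q+1}\cdots X_k)^\ell .
\end{equation}

\emph{Case 1: \eqref{H1} holds.} We take $n=\ell$ and $\vartheta=1$, and apply
\eqref{step} with $q=\ell,2\ell,\dots$, shortening the last block so that it ends at
$\max\{G,\ell\}$. In view of \eqref{stop}, it suffices to bound each $U_{p,q}$. Using
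$X_{p+1}\ll M$, we find that
\[ U_{p,q}\ll M^{(\ell-1)(\ell-q)}\epsilon_q^{-d(\ell-1)}
\prod_{i\le q}\epsilon_i\prod_{i>q}\epsilon_i^\ell . \]
The two products together are $O(\epsilon_k\epsilon_q^{\ell(k-q)})$, and so
\[ U_{p,q}\ll\epsilon_k\,\epsilon_q^{\kappa-\ell^2}(X_q^\ell/M)^{\ell-q}. \]
This is $O(\epsilon_k)$ if $q=\ell$ or $X_q^\ell\ge M$. Otherwise $\ell<q\le G$ and
$M^{-\gamma}<X_q^\ell/M<1$. Then $\epsilon_k\le M^{-1/2}$, and so
$U_{p,q}\ll\epsilon_kM^{\gamma k}\le\epsilon_k^{1/2}$.

\emph{Case 2: \eqref{H2} holds.} We take $n=\ell+1$, so that $d\ge4n^4$, and choose
the blocks adaptively. Put $Y_i=X_i$ for $i\le G$, and $Y_i=Z$ for all $i>G$. Suppose
that we have reached an index $p<G$, starting from $p=0$, and write $X=X_{p+1}$. Call
$q$ a \emph{break} if
\[ p<q\le\min\{G,p+n-1\}\quad\text{and}\quad Y_q/Y_{q+1}\ge X^{1/(2n^3)}. \]
There are three possibilities.

(a) There is a break $q$. We use \eqref{step} with this $q$ and $\vartheta=1$, and put
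$V=Y_{q+1}$. Since $(X_q/V)^{d(\ell-1)}\ge X^{2n(\ell-1)}\ge X^{n\ell}$, we have
\begin{equation}\label{pivot}
X_{p+1}\cdots X_q\,(\vartheta X^n/\epsilon_q^d)^{\ell-1}
\ll V^{\ell(q-p)}(M/V)^{d(\ell-1)}.
\end{equation}

(b) There is no break and $p+n\le G$. We take $q=p+n$ and $V=X_q$. The ratio
$\varrho=X/V$ is at most $X^{1/(2n^2)}$, so the second part of Lemma \ref{incidence}
allows $\vartheta\ll\max\{\varrho^{-d},X^{-1}\}^{1/n}\le\varrho^{-2n}$. The left side
of \eqref{pivot} is then $\ll\varrho^{n\ell-2n(\ell-1)}V^{n\ell}(M/V)^{d(\ell-1)}$, and
\eqref{pivot} holds again.

In both (a) and (b) we have $V\ge Z$ and $X_i\le V$ for $i>q$, and if $q=k$ then
$V\le X_k$. Writing $\epsilon=V/M$, we deduce from \eqref{pivot} that
\[ U_{p,q}\ll M^pV^{\ell(k-p)}w^\ell\epsilon^{-d(\ell-1)}\min\{1,X_k/V\}
=\epsilon^\kappa(V^\ell/M)^{-p}\min\{1,\epsilon_k/\epsilon\}. \]
If $V^\ell\ge M$, this is $O(\epsilon_k^{\min\{1,\kappa\}})$. Otherwise
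$\epsilon\le M^{-1/2}$, and it is $O(M^{-\kappa/2+\gamma k})=O(M^{-\kappa/4})$. Both
bounds are acceptable, and we continue from the index $q$.

(c) There is no break and $p+n>G$. In this case we bound $J_p$ directly. For
$p<i\le G$, put $\varrho_i=Y_i/Y_{i+1}$. Then
$\varrho:=\prod_i\varrho_i=X/Z\le X^{1/(2n^2)}$, and so
$X_i\ge X^{1/2}\ge\varrho_i^{2n}$. Since $\gamma d\le\kappa$, we have $w\le(Z/M)^d$.
Hence $\nu_i$ is supported in an interval of length $O((Y_{i+1}/M)^d)$. The function
$\nu_{i-1}$ is a sum of $X_i$ translates of $\nu_i$, spaced $\gg\epsilon_i^d/X_i$
apart. The number of them that are non-zero at any one point is therefore
\[ \ll1+X_i\varrho_i^{-d}\ll X_i\varrho_i^{-2n}. \]
H\"older's inequality gives
$\int\nu_{i-1}^\ell\ll X_i^\ell\varrho_i^{-2n(\ell-1)}\int\nu_i^\ell$. We multiply
these inequalities and apply \eqref{trivial} at the index $G$. As $X_i\le\varrho Z$
for $p<i\le G$ and $X_i\le Z$ for $i>G$, we get
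\[ J_p\ll\varrho^{-2n(\ell-1)}\prod_{i>p}(X_i^\ell/M)
\le\varrho^{n\ell-2n(\ell-1)}M^{-\gamma}\le\epsilon_k^{\gamma}. \]

After at most $k$ steps we either meet (c), or reach $p=G$ and use \eqref{stop}.
\end{proof}

\begin{corollary}\label{edge}
Let $T^{\rm out}_M(\al)$ be the contribution to \eqref{defT} of the tuples that are not
contained in $\cG$. Then $\E\,T_M^{\rm out}\ll M^{k-c}$ for some $c>0$.
\end{corollary}

\begin{proof}
Let $\mathcal S$ be the set of points with all $x_i\le BM$, and let
$\mathcal S'=\mathcal S\setminus\cG$. Every member of a cluster satisfies
$|\al\cdot P_j-t|\le3Cw$ whenever $|t-\al\cdot P_1|\le Cw$. Hence
\[ T_M^{\rm out}\ll w^{-1}\int\nu_{\mathcal S'}\nu_{\mathcal S}^{\ell-1}. \]
Both sets are covered by $O((\log M)^k)$ boxes as in Proposition \ref{boxes}, and those
meeting $\mathcal S'$ have $\min_iX_i<M/R$. The inequalities of H\"older and Minkowski
now give $\E\,T_M^{\rm out}\ls M^kR^{-c/\ell}$.
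\end{proof}

\section{Nearly dependent clusters}

The following lemma is where convexity is used. It would be false for $d=1$.

\begin{lemma}\label{convex}
Let $s\ge3$ be fixed, and let $u$ be one of $u_1,\dots,u_k$. Let $c_1,\dots,c_s$ be real
numbers with sum zero such that
\[ c_1=1,\qquad\tau^{-O(1)}\ge|c_2|\ge|c_3|\ge\dots\ge|c_s|,\qquad
|c_3|\ge\tau^{O(1)}/M, \]
and let $h\le\tau^{-O(1)}M^{-3}$. Then the inequality
\begin{equation}\label{relation}
|c_1u(x_1)+\dots+c_su(x_s)|\le h
\end{equation}
has $O(\tau^{-O(1)}M^{s-4/3})$ solutions in integers $x_j\in[M/R,BM]$.
\end{lemma}

\begin{proof}
Write $\mu=|c_3|$, and recall that the values of $u$ in this range are bounded and
$\gg R^{-d}/M$ apart.

Suppose first that $\mu\le M^{-1/3}$. Then $c_2=-1+O(\mu)$, so that
$|u(x_1)-u(x_2)|\ll\mu$. There are thus $O(R^dM^{5/3})$ choices of $(x_1,x_2)$. Once all
the variables other than $x_3$ are fixed, there are $O(1+R^dMh/\mu)=O(1)$ choices of
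$x_3$. This gives the required bound.

Suppose next that $\mu>M^{-1/3}$. Fix $x_3,\dots,x_s$, and put
$b=-\sum_{j\ge3}c_ju(x_j)$. In our range $u(x)=v(x)^d+O(R/M^2)$, where $v(x)=(x+a)/M$.
Let $\Phi(y)=b-c_2v(y)^d$. Then \eqref{relation} gives
$v(x_1)^d=\Phi(x_2)+O(\tau^{-O(1)}M^{-2})$. Hence $x_2$ lies in the set of real
$y\in[M/R,BM]$ with $(4R)^{-d}\le\Phi(y)\le(4B)^d$, which is an interval, and
\[ |x_1-f(x_2)|\ll\tau^{-O(1)}/M,\qquad\text{where}\quad f(y)=M\Phi(y)^{1/d}-a. \]
A computation shows that
\[ f''(y)=-(d-1)\,c_2\,b\,M^{-1}v(y)^{d-2}\Phi(y)^{1/d-2}. \]
Since the coefficients sum to zero, we have $|c_2|\ge1/s$. So $|f''|$ lies between
$\tau^{O(1)}|b|/M$ and $\tau^{-O(1)}|b|/M$. By Lemma \ref{vdc}, and trivially when $b$
is very small, the number of pairs $(x_1,x_2)$ is
\[ \ll\tau^{-O(1)}\big(M^{2/3}+\min\{M,(M/|b|)^{1/2}\}\big). \]
As $x_3$ varies, the values of $b$ are $\gg\mu R^{-d}/M$ apart. The sum over $x_3$ is
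therefore
\[ \ll\tau^{-O(1)}\big(M^{5/3}+M^{3/2}\mu^{-1/2}\big)\ll\tau^{-O(1)}M^{5/3}, \]
and there are $O(M^{s-3})$ choices for the remaining variables.
\end{proof}

Let $0\le r\le2\ell-3$. A \emph{chain of length $r$ based at $(P,P')$} consists of
distinct points $P,P',Z_1,\dots,Z_{r+1}\in\cG$, together with vectors
$D_j\in\{Z_j-P,\ Z_j-P'\}$ for $1\le j\le r+1$, whose heights satisfy
\[ h_1,\dots,h_r\ge\tau\quad\text{and}\quad h_{r+1}<\tau. \]
We call $(P,P')\in\cG^2$ \emph{exceptional} for $\al$ if either
$|\al\cdot(P-P')|\le2Cw$, or some chain based at $(P,P')$ has $|\al\cdot D_j|\le Cw$
for all $j$.

\begin{lemma}\label{exceptional}
The expected number of exceptional pairs is $O(R^{O(1)}\tau M^{2k})$.
\end{lemma}

\begin{proof}
By Lemma \ref{bulk}, pairs of the first kind contribute $O(R^{O(1)}M^k)$. For the
second kind, we fix $r$ and the choice between $P$ and $P'$ in each $D_j$. Our
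hypothesis $k\ge8\ell-11$ gives
\begin{equation}\label{room}
k-r\ge4\quad\text{and}\quad k-4r\ge1.
\end{equation}
By \eqref{density}, the probability that a given chain has $|\al\cdot D_j|\le Cw$ for
all $j$ is
\begin{equation}\label{weight}
\ll\frac w{h_1}\cdots\frac w{h_r}\min\Big\{1,\frac w{h_{r+1}}\Big\}.
\end{equation}

We first sum this over the chains with $h_{r+1}\ge M^{-3}$. The number of points of
$\cG$ within distance $h$ of an affine subspace of dimension $j$ is
$O(R^{O(1)}M^k\max\{h,1/M\}^{k-j})$. Splitting dyadically and using \eqref{room}, we
see that the sum of $w/h_{r+1}$ over $Z_{r+1}$ is
\[ \ll R^{O(1)}\big(\tau^{k-r-1}+M^{3-(k-r)}\big)\ll R^{O(1)}\tau . \]
In the same way, the sum of $w/h_j$ over $Z_j$ is $O(R^{O(1)})$ for $j=r,\dots,1$ in
turn. These chains thus contribute $O(R^{O(1)}\tau M^{2k})$.

It remains to count the chains with $h_{r+1}<M^{-3}$. Here $r\ge1$, since $\cG$ is
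separated. The chain has $s=r+3$ points. Some $r\times r$ minor of $(D_1,\dots,D_r)$
has size $\gg\tau^r$. We fix the corresponding $r$ coordinates of all $s$ points, which
can be done in $O(M^{sr})$ ways. This determines real numbers $t_j\ll\tau^{-r}$ such
that $D_{r+1}=\sum_{j\le r}t_jD_j$ in those coordinates. By Cramer's rule, the $t_j$
differ by $O(\tau^{-r}M^{-3})$ from the coefficients of the orthogonal projection of
$D_{r+1}$ onto the span of $D_1,\dots,D_r$. Hence
\[ D_{r+1}-\sum_{j\le r}t_jD_j=O(\tau^{-r}M^{-3}) \]
in all coordinates.

The left side is a linear combination of the $s$ points. Its coefficients sum to zero,
and that of $Z_{r+1}$ is $c_1=1$. We order the others as in Lemma \ref{convex}, and let
$Z'$ be the point with coefficient $c_2$. Then
$Z_{r+1}-Z'=O(|c_3|+\tau^{-r}M^{-3})$. As these two points are distinct, no such chain
exists unless $|c_3|\gg R^{-d}/M$. We may therefore apply Lemma \ref{convex} in each of
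the other $k-r$ coordinates, and the number of chains is
$O(\tau^{-O(1)}M^{sk-4(k-r)/3})$. For each of them \eqref{weight} is at most
$(w/\tau)^r$. Their contribution is thus
\[ \ll\tau^{-O(1)}M^{3k-4(k-r)/3}=\tau^{-O(1)}M^{2k-(k-4r)/3}\ll\tau M^{2k}, \]
by \eqref{room}.
\end{proof}

We combine this with the moment bound. Put
\[ \Xi(\al)=\sum_{(P,P')\ \text{exceptional}}K(P)^{\ell-1}K(P')^{\ell-1}. \]

\begin{corollary}\label{Xi}
We have $\E\,\Xi\ll R^{O(1)}\tau^{1/(2\ell-1)}M^{2k}$.
\end{corollary}

\begin{proof}
Since $(K(P)K(P'))^{\ell-1/2}\le K(P)^{2\ell-1}+K(P')^{2\ell-1}$, Lemma \ref{bulk} gives
\[ \E\sum_{P,P'\in\cG}(K(P)K(P'))^{\ell-1/2}\ll R^{O(1)}M^{2k}. \]
We now use H\"older's inequality with exponents $2\ell-1$ and $(2\ell-1)/(2\ell-2)$,
together with Lemma \ref{exceptional}.
\end{proof}

\section{The variance}

In this section we prove a local form of Theorem \ref{general}. Write $\rho=F'$, with
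$F$ as in \eqref{weyl}.

\begin{proposition}\label{local}
For almost all $\al\in\mathcal A$, as $M\to\infty$ through powers of two,
\[ M^{-k}T_M(\al)\to\vol(I)\int\chi\rho^\ell . \]
\end{proposition}

\begin{proof}
For $v>0$, let
\[ \phi_v(\vec y)=(w/v)^{\ell-1}1_I(\vec y/v)\quad\text{and}\quad
T^{(v)}(\al)=\sum_{\vec p}\chi(\al\cdot P_1)\phi_v(D_{\vec p}\al), \]
where $\vec p$ now runs over the tuples of distinct points of $\cG$. Then
$T_M=T^{(w)}+T_M^{\rm out}$. We compare $T^{(w)}$ with $T^{(W)}$, where $W=M^{-1/2}$.

The sum $T^{(W)}$ can be evaluated for every $\al\in\mathcal A$. Let $t$ lie in the
support of $\chi$, and let $J$ be a side of $I$. By \eqref{weyl}, the number of points
with $\al\cdot P\in t+WJ$ is $M^kW(\rho(t)|J|+o(1))$, uniformly in $t$. Only
$O(M^kW/R)$ of these lie outside $\cG$. Indeed, such a point has one coordinate
$x_i<M/R$ and another $x_j\gg M$, and by \eqref{spacing} the latter takes $O(MW)$
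values once the rest are fixed. The condition that the points be distinct is
negligible, and a second use of \eqref{weyl} to sum over $P_1$ gives
\begin{equation}\label{coarse}
M^{-k}T^{(W)}(\al)\to\vol(I)\int\chi\rho^\ell .
\end{equation}

Let $\psi$ be a Lipschitz function that is positive in the interior of $\mathcal A$ and
zero elsewhere. We claim that, for some $c>0$,
\begin{equation}\label{variance}
\int\psi(\al)\big(T^{(w)}(\al)-T^{(W)}(\al)\big)^2d\al\ll M^{2k-c}.
\end{equation}
Granting this and using Corollary \ref{edge}, we see that
$M^{-2k}(T^{(w)}-T^{(W)})^2$ and $M^{-k}T_M^{\rm out}$ are summable over $M$ for almost
all $\al\in\mathcal A$. The proposition then follows from \eqref{coarse}.

Put $\phi=\phi_w-\phi_W$. The left side of \eqref{variance} equals
\begin{equation}\label{expand}
\sum_{\vec p,\vec p'}\int\psi(\al)\chi(\al\cdot P_1)\chi(\al\cdot P_1')\,
\phi(D_{\vec p}\al)\phi(D_{\vec p'}\al)\,d\al .
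\end{equation}
We call $(\vec p,\vec p')$ \emph{regular} if the parallelepiped spanned by the
$2\ell-2$ vectors $P_j-P_1$ and $P'_j-P'_1$ has $(2\ell-2)$-dimensional volume at least
$\tau^{2\ell-2}$.

For a regular pair, the linear map $(D_{\vec p},D_{\vec p'}):\R^k\to\R^{2\ell-2}$ has
all its singular values between $\tau^{O(1)}$ and $O(1)$. Integrating over its fibres,
we see that it carries the measure
$\psi(\al)\chi(\al\cdot P_1)\chi(\al\cdot P_1')\,d\al$ to a density with Lipschitz
constant $O(\tau^{-O(1)})$. The function $\phi$ has integral zero, has $L^1$ norm
$O(w^{\ell-1})$, and is supported in a ball of radius $O(W)$. So each regular pair
contributes $O(\tau^{-O(1)}Ww^{2\ell-2})$. There are $O(M^{2\ell k})$ pairs, and the
total is $O(\tau^{-O(1)}WM^{2k})$, which is acceptable.

For the irregular pairs we use $|\phi|\le\phi_w+\phi_W$. If we list the vectors of
$\vec p$ first and those of $\vec p'$ second, then one of their heights is less than
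$\tau$. Call $\vec p$ \emph{flat} if this happens already among its own vectors. Two
clusters with $|\al\cdot(P_1-P_1')|>2Cw$ have no point in common, so stopping at the
first small height produces a chain. It follows that, for each $\al\in\mathcal A$,
there are at most $\Xi(\al)$ irregular pairs of clusters. Similarly, if $\vec p$ is a
flat cluster, then $(P_1,P')$ is exceptional for every $P'\in\cG$. Hence there are at
most $\Xi(\al)/|\cG|$ flat clusters.

We also need two bounds at the scale $W$, valid for each $\al\in\mathcal A$. A slab
$|\al\cdot Z-t|\le CW$ contains $O(R^{O(1)}M^kW)$ points $Z\in\cG$. Of these,
$O(R^{O(1)}\tau M^kW)$ lie within $\tau$ of a given affine subspace of dimension at
most $k-2$. To see this, cover the relevant part of its neighbourhood by
$O(\tau^{2-k})$ balls of radius $\tau$, note that each meets the slab in volume
$O(\tau^{k-1}W)$, and recall that $1/M\le W\le\tau$. Since $2\ell-3\le k-2$, we deduce
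that
\begin{equation}\label{wide}
\sum_{\vec p'}\phi_W(D_{\vec p'}\al)\ll R^{O(1)}M^k ,
\end{equation}
and that this bound improves by a factor $\tau$ in two situations: when the sum is
restricted to flat $\vec p'$, and when it is restricted to those $\vec p'$ that form an
irregular pair with a given non-flat $\vec p$.

We can now bound the irregular part of \eqref{expand}. The terms
$\phi_w(D_{\vec p}\al)\phi_w(D_{\vec p'}\al)$ contribute $O(\E\,\Xi)$. Among the terms
$\phi_w(D_{\vec p}\al)\phi_W(D_{\vec p'}\al)$, those with $\vec p$ flat contribute
$O(R^{O(1)}\E\,\Xi)$ by \eqref{wide}. The others contribute $O(R^{O(1)}\tau M^{2k})$,
because the expected number of clusters in $\cG$ is $O(R^{O(1)}M^k)$ by Lemma
\ref{bulk}. The terms $\phi_W\phi_w$ are symmetric to these, and the terms
$\phi_W\phi_W$ contribute $O(R^{O(1)}\tau M^{2k})$. By Corollary \ref{Xi}, the total is
$O(R^{O(1)}\tau^{1/(2\ell-1)}M^{2k})$. This proves \eqref{variance}.
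\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

\begin{proof}[Proof of Theorem \ref{general}]
We apply Proposition \ref{local} for all integers $A\ge2$, all boxes $I$ with rational
vertices, and all piecewise linear $\chi$ with rational data, and we fix $\al$ outside
the resulting null set. Approximating from above and below, we see that for every
compact interval $J\subseteq(0,\infty)$ and every box $I$,
\begin{equation}\label{sharp}
\#\{\vec p:\al\cdot P_1\in J,\ D_{\vec p}\al\in wI\}
=M^k\Big(\vol(I)\int_J\rho^\ell+o(1)\Big).
\end{equation}

We have $\Lambda(\vec x)=M^kF(\al\cdot P(\vec x))$. Suppose that
$t=\al\cdot P_1\in J$, and that one of $\Lambda(\vec x_j)-\Lambda(\vec x_1)$ and
$\al\cdot(P_j-P_1)/w$ is bounded. The mean value theorem then gives
\[ \Lambda(\vec x_j)-\Lambda(\vec x_1)=(\rho(t)+o(1))\,\al\cdot(P_j-P_1)/w . \]
We split $J$ into short intervals, on each of which the boxes $I/\rho(t)$ lie between
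two boxes of nearly equal volume. By \eqref{sharp}, the number of tuples with $t\in J$
and $(\Lambda(\vec x_j)-\Lambda(\vec x_1))_j\in I$ is
$M^k(\vol(I)\int_J\rho+o(1))$. That is, for fixed $0<a<b$,
\[ R_\ell(bM^k;I)-R_\ell(aM^k;I)=((b-a)\vol(I)+o(1))M^k . \]
Summing over the powers of two up to $M$ gives $R_\ell(bM^k;I)=(b\vol(I)+o(1))M^k$ for
each fixed $b\in[1,2^k]$. As $R_\ell(N;I)$ is monotone in $N$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{necessary}]
Fix $\al$ and $0<\sigma<1$, let $N$ be large, and put $M=N^{1/k}$ and
$Y=(\sigma M^{d-k})^{1/d}$. Since $\kappa\le0$, we have
$Y\ge\sigma^{1/d}M^{1/\ell}$, while $Y=o(M)$. Choose
$x_1,\dots,x_{k-1}\in[c_0M,2c_0M]$, where $c_0>0$ is small in terms of $\al$, and let
$x_k$ vary in $[1,Y]$. Then $\Lambda(\vec x)\le N$ and $Q_{\al}(\vec x)\asymp M^d$.
Moreover, $Q_{\al}$ varies by $O(\sigma M^{d-k})$, and so $\Lambda$ varies by at most
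$C_1\sigma$ for some constant $C_1$. Therefore
\[ R_\ell\big(N;[-C_1\sigma,C_1\sigma]^{\ell-1}\big)\gg M^{k-1}Y^\ell
\ge\sigma^{\ell/d}N, \]
with constants independent of $\sigma$. Since $\ell/d\le(\ell-1)/k<\ell-1$, this is
incompatible with Poissonian $\ell$-correlation when $\sigma$ is small.
\end{proof}

We now take $\lambda_i(x)=x^d$. Theorem \ref{th2} is the case \eqref{H1} of Theorem
\ref{general}, and Corollary \ref{cor1} is its special case $k=d$. If
$d\ge4(\ell+1)^4$ and \eqref{threshold} holds, then $k>d/2\ge8\ell-11$. So Theorem
\ref{th1} follows from the case \eqref{H2} and Proposition \ref{necessary}.

\begin{proof}[Proof of Corollary \ref{oscillator}]
The eigenvalues $E_1<E_2<\cdots$ of $-d^2/dy^2+y^{2m}$ are positive and simple, and
they obey the Bohr--Sommerfeld law
\[ E_x^{(m+1)/(2m)}=b_m(x-1/2)+O(1/x) \]
for some $b_m>0$ (see \cite[Chapter VII]{Ti}). A constant multiple of $(E_x)$ thus has
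degree $d=2m/(m+1)\in(1,2)$. By scaling and separation of variables, the spectrum in
question consists of the numbers $\sum_i\omega_i^{1/(m+1)}E_{x_i}$. Since
$k\ge8\ell-11\ge\ell+2$, condition \eqref{H1} holds, and Theorem \ref{general} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gaps}]
The hypotheses persist when $\ell$ is decreased, so for almost all $\al$ the
correlations of orders $2,\dots,\ell$ are all Poissonian. Let $n_j$ count the $i\ne j$
with $0\le\Lambda_i-\Lambda_j\le s$. For $0\le r\le\ell-1$, the mean value of
$\binom{n_j}r$ tends to $s^r/r!$. The indices with $\Lambda_j=\Lambda_{j-1}$ have
density zero, by the pair correlation, and for all other indices $n_j=0$ exactly when
$\Lambda_{j+1}-\Lambda_j>s$. The result follows from Bonferroni's inequality
\[ \bigg|1_{n_j=0}-\sum_{r<\ell-1}(-1)^r\binom{n_j}r\bigg|\le\binom{n_j}{\ell-1} \]
and Taylor's theorem for $e^{-s}$.
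\end{proof}

\appendix
\section{Proof of Lemma \ref{incidence}}

For a sequence $P_0,P_1,\dots,P_r$ in $\cP$, put $s_j=|P_j-P_0|$, and let
$h_1,\dots,h_r$ be the heights of the vectors $D_j=P_j-P_0$. We call the sequence a
\emph{frame} if $h_j\ge1/X$ for all $j$. Thus $0\le r\le n$, and a single point is a
frame. We first show that every subset of $\cP$ contains many short frames.

\begin{lemma}\label{frames}
For every $\mathcal K\subseteq\cP$, we have
\[ |\mathcal K|^m\ls\sum_{\text{frames in}\ \mathcal K}(s_1\cdots s_r)^{1-m}. \]
\end{lemma}

\begin{proof}
We consider the dyadic subcubes of $[0,1)^n$ with side $\sigma\ge1/(4\sqrt nX)$. There
are $H\ll\log M$ such side lengths. For $P\in\mathcal K$, let $N_P(\sigma)$ be the
number of points of $\mathcal K$ in the cube of side $\sigma$ containing $P$. For
$\sigma\le\sigma'$, let $C_P(\sigma,\sigma')$ be the number of cubes of side $\sigma$
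that meet $\mathcal K$ and lie in the cube of side $\sigma'$ containing $P$. Call $P$
\emph{typical} if
\begin{equation}\label{typical}
N_P(\sigma')\le2H^2\,C_P(\sigma,\sigma')\,N_P(\sigma)\quad\text{for all}\
\sigma\le\sigma'.
\end{equation}
For a given pair $\sigma,\sigma'$, this fails for at most a proportion $1/(2H^2)$ of
the points of $\mathcal K$ in each cube of side $\sigma'$. Hence at least half the
points of $\mathcal K$ are typical.

Let $P_0$ be typical. Having chosen $P_0,\dots,P_{j-1}$, with affine span $F_{j-1}$, let
$P_j$ be a point closest to $P_0$ among the points of $\mathcal K$ at distance at least
$1/X$ from $F_{j-1}$. We stop when there is no such point. This produces a frame with
$s_1\le\dots\le s_r$. Let $\sigma_j$ be the largest power of two with
$\sqrt n\,\sigma_j<s_j$, and put $\sigma_{r+1}=1$. By construction, for $0\le j\le r$,
every point of $\mathcal K$ in the cube of side $\sigma_{j+1}$ containing $P_0$ is at
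distance less than $1/X$ from $F_j$. So $N_{P_0}(\sigma_1)=1$. Also, as
$\sigma_j\gg1/X$, we have
$C_{P_0}(\sigma_j,\sigma_{j+1})\ll(\sigma_{j+1}/\sigma_j)^j$ for $1\le j\le r$. Now
\eqref{typical} gives
\[ |\mathcal K|=N_{P_0}(1)\ls\prod_{j=1}^r(\sigma_{j+1}/\sigma_j)^j
=(\sigma_1\cdots\sigma_r)^{-1}\ll(s_1\cdots s_r)^{-1}. \]
We raise this to the power $m-1$ and sum over the typical points $P_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{incidence}]
We begin with $\nu=1_Y$, where $Y$ has finite measure $|Y|>0$. Let
\[ \mathcal K(\be,t)=\{P\in\cP:t-\be\cdot P\in Y\}\quad\text{and}\quad
\mu=X^n|Y|/S. \]
We rescale the box containing $\be$ to a unit cube and apply \eqref{density}. This
multiplies each height by at least $S$, and so, for every frame,
\[ \E_{\be}\int_\R1_{\{P_0,\dots,P_r\}\subseteq\mathcal K(\be,t)}\,dt
\ll|Y|\prod_{j=1}^r\frac{|Y|}{Sh_j}. \]
The same rescaling shows that $Sh_1$ may be replaced here by
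$\max\{Sh_1,S_1|\delta|\}$, where $\delta$ is the first coordinate of $D_1$.

Fix $P_0,\dots,P_{j-1}$. For $1/X\ll h\ll s\ll1$, the number of $P_j\in\cP$ with
$s_j\asymp s$ and $h_j\asymp h$ is $O(X^ns^{j-1}h^{n-j+1})$. Summing dyadically, and
using $j\le n$ and $m\le n$, we find that
\begin{equation}\label{onepoint}
\sum_{P_j}s_j^{1-m}\frac{|Y|}{Sh_j}\ll\mu\sum_{s,h}s^{j-m}h^{n-j}\ls\mu .
\end{equation}
When $n>m$ we can do better for $j=1$, where $h_1=s_1$. For each value of $\delta$
there are $O((sX)^{n-1})$ points $P_1$ with $s_1\asymp s$, and the values of $\delta$
are $X^{-1}$-separated. Treating $\delta=0$ and $\delta\ne0$ separately, we get
\[ \sum_{P_1}\frac{s_1^{1-m}|Y|}{\max\{Ss_1,S_1|\delta|\}}
\ls\frac{X^{n-1}|Y|}{S}+\frac{X^n|Y|}{S_1}\ll\max\{1/X,S/S_1\}\,\mu . \]
So for either value of $\vartheta$ in the statement, the sum over $P_1$ is
$\ls\vartheta^n\mu$. We now apply Lemma \ref{frames} to $\mathcal K(\be,t)$, and sum
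over $P_r,\dots,P_1,P_0$ in this order, using \eqref{onepoint} for $j\ge2$. This gives
\[ \E_{\be}\int|\mathcal K(\be,t)|^mdt
\ls|\cP||Y|\Big(1+\vartheta^n\sum_{r=1}^n\mu^r\Big). \]
Since $\vartheta\le1$, the right side is $O(|\cP||Y|)$ when $\vartheta\mu\le1$. In
general, we split $Y$ into $\lceil\vartheta\mu\rceil$ sets of equal measure and use
Minkowski's inequality, obtaining
\[ \E_{\be}\int|\mathcal K(\be,t)|^mdt\ls|\cP||Y|(1+\vartheta\mu)^{m-1}. \]
This is the required estimate for $\nu=1_Y$. For general $\nu$, we apply it to each of
the $O(\log M)$ sets $\{2^j\le\nu<2^{j+1}\}$, and use Minkowski's inequality once more.
\end{proof}

\end{document}
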